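\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\kl}[2]{\mathsf{D}_{\mathsf{KL}}\left(#1\middle\|#2\right)}

\begin{document}
\title[Deviation Inequalities for Misspecified Aggregation]{Optimal Deviation Inequalities for Misspecified Density Aggregation and Exp-Concave Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
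Aggregation of $M$ given densities under Kullback--Leibler loss is a classical problem of statistics and information theory. For arbitrary densities, the optimal high-probability rates were found only recently, and only for well-specified models. Under misspecification, the available bounds lose logarithmic factors. Here, we remove these factors. For every data distribution, one can compete with the best mixture up to order $(M+\log M\log(1/\delta))/n$, and with the best single density up to order $\log M\log(1/\delta)/n$, with probability $1-\delta$. Both rates are optimal. They follow from a result on exp-concave losses over a $d$-dimensional convex set that needs no boundedness, Lipschitz or smoothness assumption. We show that the minimax excess risk is of order $\big(d+\min\{B,\log(d+1)\}\log(1/\delta)\big)/n$, where $B\in[1,\infty]$ is the range of the loss, and that an average of tempered posterior means attains it. In expectation, the ordinary posterior mean has excess risk at most $\log(1+d/(n+1))$. The proofs combine a variational expression with a smoothing step that gives the likelihood ratio an envelope free of the sample size.
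\end{abstract}
\maketitle

\section{Introduction}
The logarithmic loss underlies density estimation, universal compression and portfolio selection. A basic task in each of these areas is to combine $M$ given models, using $n$ samples, into one that predicts almost as well as the best of them or as their best mixture. In practice, the data come from none of these models. One therefore wants an oracle inequality with leading constant one that holds for every data distribution and with high probability. Such inequalities are well understood when the ratios between the models are bounded. Without this assumption, a set that the sample has missed can carry an arbitrarily large loss, and the usual concentration arguments no longer apply.

Compton, Lugosi, Mourtada, Qian and Zhivotovskiy \cite{CLMQZ} recently determined the optimal high-probability rates for arbitrary densities when the model is well specified. Their extensions to misspecified models lose logarithmic factors. In this work, we show that misspecification costs nothing beyond universal constants. We do so by determining the minimax rate of a more general problem, namely stochastic optimization of an arbitrary exp-concave loss over a convex set.

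\subsection{Aggregation and exp-concave learning}
Let $p_1,\dots,p_M$ be densities, write $p_\theta=\sum_j\theta_jp_j$ for $\theta$ in the simplex $\Delta_M$, and let $X_1,\dots,X_n$ be independent and identically distributed (i.i.d.) according to an unknown law $\mu$. \emph{Convex aggregation} asks for an estimator $\hat\theta$ for which the Kullback--Leibler (KL) divergence $\kl{\mu}{p_{\hat\theta}}$ is close to $\min_\theta\kl{\mu}{p_\theta}$. \emph{Model aggregation} asks only that it be close to $\min_j\kl{\mu}{p_j}$. The loss $-\log p_\theta(x)$ is the main example of an \emph{exp-concave} loss, that is, a loss $\ell$ for which $\theta\mapsto e^{-\ell(\theta,x)}$ is concave.

The standard approach goes through online learning. Exponential weights over a $d$-dimensional convex set has regret of order $d\log n$ for any exp-concave loss \cite{Cover,HAK}, which gives an expected excess risk of order $d\log n/n$. The usual route to high probability is to mix the prediction with a fixed one, with weight $1/n$. This bounds the log-likelihood ratio, but only at the level $\log n$. Each of the two steps thus introduces a factor $\log n$.

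Our approach resembles that of Sreekumar and Kato \cite{SK}, who obtain deviation inequalities for divergence estimators without a lower bound on the densities. They use a variational expression to make the error linear in the empirical measure, and they use smoothing to place the log-likelihood ratio under a known envelope. We also use a variational expression and smoothing, but in the parameter space rather than the sample space. The variational expression is that of Donsker and Varadhan \cite{DV}, in its dual form
\begin{equation}\label{eq:var}
\log\int_\Theta e^{F(\theta)}d\theta=\sup_Q\Big\{\int F\,dQ+\Ent(Q)\Big\},
\end{equation}
where $Q$ ranges over probability measures on $\Theta$ with finite differential entropy $\Ent(Q)$. We evaluate \eqref{eq:var} at point masses smoothed by a log-concave kernel that is adapted to the population risk. This shows that the regret accumulated over the second half of the sample is of order $d$. Smoothing also supplies the envelope. The likelihood at the posterior mean is, at every point of the sample space, at least a fraction of order $1/d$ of the likelihood at the optimal parameter. A martingale inequality then takes the place of Talagrand's inequality in \cite{SK}.

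\subsection{Contributions}
Let $\cE(\theta)$ denote the excess risk of $\theta$ for an exp-concave loss on a convex body in $\RR^d$. We prove the following, with no assumption on $\mu$.
\begin{enumerate}[(i)]
\item The posterior mean $\theta_{n,1}$ under the uniform prior satisfies (Theorem \ref{thm:exp})
\[
\EE\big[\cE(\theta_{n,1})\big]\le\log\Big(1+\frac{d}{n+1}\Big).
\]
This is the classical bound for Laplace's rule of succession, now valid for every exp-concave loss.
\item For losses of range $B\in[1,\infty]$, the minimax excess risk at confidence $1-\delta$ is of order
\begin{equation}\label{eq:introrate}
\frac{d+\big(B\wedge\log(d+1)\big)\log(1/\delta)}{n},
\end{equation}
and an average of tempered posterior means attains it (Theorems \ref{thm:dev} and \ref{thm:minimax}).
\item One estimator competes with every member of a finite family in the convex set, at a price of order $\big(\log(1/q_j)+\log(d+1)\log(1/\delta)\big)/n$ for a member of prior weight $q_j$ (Theorem \ref{thm:finite}).
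\item Consequently, the optimal rates of convex and model aggregation under misspecification are
\[
\frac{M+\log M\log(1/\delta)}{n}\qquad\text{and}\qquad\frac{\log M\log(1/\delta)}{n},
\]
respectively. A sparsity oracle inequality interpolates between the two (Corollary \ref{cor:kl}).
\end{enumerate}

\subsection{Related Work}
For model aggregation, the progressive mixture rule has the optimal expected excess risk $\log M/(n+1)$ \cite{Catoni04,Yang,JRT}, but rules of this kind have suboptimal deviations \cite{Audibert,CLMQZ}. Van der Hoeven, Zhivotovskiy and Cesa-Bianchi \cite{HZC} obtain a remainder of order $(\log M+B\log(1/\delta))/n$ when the log-ratios are bounded by $B$. Convex aggregation under boundedness conditions is studied in \cite{Li,DS}, among others. For discrete distributions, the optimal high-probability rate is due to Mourtada \cite{Mourtada}; see also \cite{HOE}.

The closest work is \cite{CLMQZ}. It extends the discrete rate to well-specified mixtures by combining a Birg\'e--Le Cam tournament with a ratio cover of size $2^{O(M)}$. The tournament uses Hellinger distances between the candidate densities, which reflect the data only when the model is correct. Our estimators for convex and model aggregation use only the likelihoods at the sample points.

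For general exp-concave losses, Mahdavi, Zhang and Jin \cite{MZJ} and Mehta \cite{Mehta} give high-probability bounds of order $d\log n/n$ under Lipschitz and boundedness conditions. The order $d/n$ is obtained in expectation in \cite{KL15,GS} under smoothness or linear structure. Puchkin and Zhivotovskiy \cite{PZ} prove the bound $(d+\log(1/\delta))/n$ for empirical risk minimization, for a class of bounded losses satisfying a geometric condition on the gradients. To our knowledge, \eqref{eq:introrate} is new both for unbounded losses and for the class of all bounded ones.

Several of our tools have a history. Shrinking the parameter set toward a comparator is the argument of \cite{BK,HAK}. Localized priors go back to \cite{Catoni07,Zhang}, and local bounds for exponential weights appear in \cite{MVZ}. Averaging over the last part of the sample is used in \cite{ACSZ}. The inequality $\mu(v_\theta)\le1$ in Lemma \ref{lem:basic} is that of \cite{Li}, and its use together with a bound on the likelihood ratio follows \cite{GM}. The second stage of Theorem \ref{thm:finite} is the Soft-Bayes update \cite{OLL}, analyzed by the midpoint argument of \cite{HZC}. The plan of first securing a polynomial bound on the ratios and then aggregating comes from \cite{CLMQZ}.

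\section{Preliminaries}
\subsection{Notation}
Throughout, $X_1,X_2,\dots$ are i.i.d.\ with law $\mu$ on a measurable space $\cX$, and $\cF_s=\sigma(X_1,\dots,X_s)$. We write $\mu(f)=\int f\,d\mu$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Logarithms are natural. The letter $C$ denotes universal constants, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We use Ville's inequality: a nonnegative supermartingale that starts at $1$ stays below $e^t$ at all times with probability at least $1-e^{-t}$. When an estimator requires $n$ to be divisible by a small integer, the surplus observations are discarded.

\subsection{Definitions}
\begin{definition}[Exp-concave problem]\label{def:problem}
An exp-concave problem of dimension $d\ge1$ consists of a compact convex set $\Theta\subset\RR^d$ with nonempty interior and a measurable function $u:\Theta\times\cX\to[0,\infty)$. For every $x$, the map $u(\cdot,x)$ is concave, upper semicontinuous and not identically zero. The loss is $\ell=-\log u$. The problem has range at most $B<\infty$ if $u(\theta,x)\le e^Bu(\theta',x)$ for all $\theta,\theta',x$. The value $B=\infty$ imposes no restriction.
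\end{definition}
If $e^{-\alpha\ell}$ is concave for some $\alpha>0$, our results apply to $\alpha\ell$. We identify $\Delta_M$ with a convex body in $\RR^{M-1}$.

The excess risk can be defined without integrability conditions. Fix $\theta_0$ in the interior of $\Theta$. There is $c>0$ such that $\theta_0\in c\theta+(1-c)\Theta$ for all $\theta\in\Theta$, so that $u(\theta_0,x)\ge c\,u(\theta,x)$. In particular, $u$ is positive in the interior. The function
\[
R(\theta):=\mu\Big(\log\frac{u(\theta_0,\cdot)}{u(\theta,\cdot)}\Big)\in[\log c,\infty]
\]
is convex, finite in the interior and, by Fatou's lemma, lower semicontinuous. It therefore has a minimizer $\theta^\star$, and $u(\theta^\star,\cdot)>0$ $\mu$-a.e.

\begin{definition}[Excess risk]
Let $v_\theta:=u(\theta,\cdot)/u(\theta^\star,\cdot)$. The excess risk of $\theta$ is
\[
\cE(\theta):=R(\theta)-R(\theta^\star)=-\mu(\log v_\theta).
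\]
\end{definition}

\begin{definition}[Tempered posterior means]\label{def:est}
For $\beta\in(0,1]$, let $\rho_{s,\beta}$ be the probability measure on $\Theta$ with Lebesgue density proportional to $\prod_{i\le s}u(\theta,X_i)^\beta$, and let $\theta_{s,\beta}$ be its mean. For $n=2m$, set
\[
\hat\theta_{n,\beta}:=\frac1m\sum_{s=m}^{n-1}\theta_{s,\beta}.
\]
\end{definition}
The measures $\rho_{s,\beta}$ are log-concave, and their means lie in the interior of $\Theta$.

\section{Main Results}
\subsection{Risk Bounds over Convex Sets}
We begin with the expected risk of the ordinary posterior mean.

\begin{theorem}[Expected risk]\label{thm:exp}
For every exp-concave problem of dimension $d$, every $\mu$ and every $n\ge0$,
\begin{equation}\label{eq:exp}
\EE\big[e^{\cE(\theta_{n,1})}\big]\le\EE\Big[\mu\big(1/v_{\theta_{n,1}}\big)\Big]\le1+\frac d{n+1}.
\end{equation}
In particular, $\EE[\cE(\theta_{n,1})]\le\log\big(1+d/(n+1)\big)$.
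\end{theorem}

The proof is in Section \ref{sec:pf-exp}. It differentiates the inequality obtained by shrinking $\Theta$ toward $\theta^\star$. For discrete distributions, $\theta_{n,1}$ is the add-one estimator and \eqref{eq:exp} is its familiar bound \cite{Catoni04,Mourtada}.

Markov's inequality turns \eqref{eq:exp} into a tail bound that is polynomial in $1/\delta$. The next result gives the correct dependence on the confidence level.

\begin{theorem}[Deviation inequality]\label{thm:dev}
Consider an exp-concave problem of dimension $d$ and range at most $B\in[0,\infty]$. Let $n\ge2$ be even, $\beta\in(0,1]$ and $t>0$, and set $b:=B\wedge\big(1+\log(12d+5\beta t)\big)$. Then, for every $\mu$,
\begin{equation}\label{eq:dev}
\PP\left(\cE(\hat\theta_{n,\beta})>\frac{40d/\beta+(4b+28)t}{n}\right)\le3e^{-t}.
\end{equation}
In particular, if $B\ge1$ and $\beta=1\wedge(d/t)$, then with probability at least $1-3e^{-t}$,
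\begin{equation}\label{eq:devopt}
\cE(\hat\theta_{n,\beta})\lesssim\frac{d+\big(B\wedge\log(d+1)\big)t}{n}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pf-dev}. Its main ingredient is Lemma \ref{lem:local}, which bounds both the maximal log-likelihood ratio and the regret on the second half of the sample. The estimator does not depend on $B$.

\begin{remark}[Confidence-independent estimator]
Take $\beta=1$ and use $t\log(1+d/t)\le d$. Then \eqref{eq:dev} shows that a single estimator has excess risk $\lesssim\big(d+t\log(e+t)\big)/n$ with probability at least $1-3e^{-t}$, for each $t\ge1$. This is the rate of the add-one estimator for discrete distributions, which is optimal among estimators that do not depend on the confidence level \cite{Mourtada}.
\end{remark}

To state the optimality of \eqref{eq:devopt}, define
\[
\mathsf R_n(d,B,\delta):=\sup_{(\Theta,u)}\ \inf_{\hat\theta}\ \sup_\mu\ \inf\big\{r:\PP\big(\cE(\hat\theta)>r\big)\le\delta\big\}.
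\]
The outer supremum is over problems of dimension $d$ and range at most $B$, and $\hat\theta$ ranges over measurable maps from $\cX^n$ to $\Theta$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
For $d\ge1$, $B\in[1,\infty]$, $n\ge d\vee2$ and $e^{-n}\le\delta\le1/4$,
\[
\mathsf R_n(d,B,\delta)\asymp\frac{d+\big(B\wedge\log(d+1)\big)\log(1/\delta)}{n}.
\]
\end{theorem}

The lower bound, proved in Section \ref{sec:pf-minimax}, uses the missing-mass type of construction familiar from the discrete case \cite{Mourtada,HOE}.

\begin{remark}[Empirical risk minimization can fail]
No bound of this kind holds for all empirical risk minimizers, even when $d=2$ and $B=\log2$. The following example adapts a construction of Feldman \cite{Feldman}. Let $\Theta$ be the unit disc, let $e_1,\dots,e_K$ be equally spaced unit vectors with $K=4^n$, and put $c=\cos(2\pi/K)$. Let $X$ be a uniformly random subset of $\{1,\dots,K\}$, and set
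\[
u(\theta,x)=1-\frac{\max_{k\in x}(\langle\theta,e_k\rangle-c)_+}{2(1-c)},
\]
where the empty maximum is zero. With probability at least $1-e^{-2^n}$, some index $k$ belongs to none of $X_1,\dots,X_n$. Then $e_k$ minimizes the empirical risk, while $\cE(e_k)=\frac12\log2$.
\end{remark}

\begin{remark}[Computation]
Suppose that $\Theta$ contains a ball of radius $r$ about $z$. Any point within distance $r/n$ of $(1-1/n)\hat\theta_{n,\beta}+z/n$ lies in $(1-1/n)\hat\theta_{n,\beta}+\Theta/n$. By concavity, its excess risk is at most $\cE(\hat\theta_{n,\beta})+2/n$. It is therefore enough to compute the means of $n/2$ log-concave measures to accuracy $r/n$, a task to which the sampling algorithms of \cite{LV} apply.
\end{remark}

\subsection{Deviation Inequality for Finite Families}
Let $\theta^{(1)},\dots,\theta^{(J)}\in\Theta$ be fixed, with weights $q_j>0$ such that $\sum_jq_j\le1$. Let $t\ge1$ and $n=2k$ with $k$ even. Put $\beta=1\wedge(d/t)$ and $\kappa=1/(2d)$. The estimator has two stages.

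In the first stage, compute $\theta^{(0)}:=\hat\theta_{k,\beta}$ from $X_1,\dots,X_k$. For $0\le j\le J$, set
\[
\vartheta_j:=(1-\kappa)\theta^{(j)}+\kappa\theta^{(0)},\qquad g_j:=(1-\kappa)u(\theta^{(j)},\cdot)+\kappa u(\theta^{(0)},\cdot).
\]
In the second stage, start from the probability vector $w_k$ on $\{0,\dots,J\}$ with $w_k(j)=q_j/2$ for $j\ge1$. For $k\le s<n$, define
\begin{equation}\label{eq:update}
\bar g_s:=\sum_jw_s(j)g_j,\qquad w_{s+1}(j):=\frac{w_s(j)}2\Big(1+\frac{g_j(X_{s+1})}{\bar g_s(X_{s+1})}\Big).
\end{equation}
Each $w_s$ is a probability vector. The output is $\tilde\theta:=k^{-1}\sum_{s=k}^{n-1}\sum_jw_s(j)\vartheta_j$.

\begin{theorem}[Finite families]\label{thm:finite}
For every exp-concave problem of dimension $d$ and every $\mu$, with probability at least $1-5e^{-t}$,
\begin{equation}\label{eq:finite}
\cE(\tilde\theta)\le\min_{1\le j\le J}\Big\{\cE(\theta^{(j)})+C\,\frac{\log(1/q_j)+t\log(d+1)}{n}\Big\}.
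\end{equation}
\end{theorem}

The proof is in Section \ref{sec:pf-finite} and rests on a dichotomy. Either $\theta^{(0)}$ is already better than the comparator, or its likelihood dominates that of the comparator up to a factor $Cd^2$. The first stage has error of order $d/n$, but it enters with weight $1/(2d)$, so that only $\log d$ remains in \eqref{eq:finite}.

\subsection{Application: Misspecified Density Aggregation}
Let $p_1,\dots,p_M$, with $M\ge2$, be arbitrary probability densities with respect to a $\sigma$-finite measure. Write $\kl{\mu}{p}$ for the KL divergence from $\mu$ to the law with density $p$, and $|\theta|_0$ for the number of nonzero coordinates of $\theta$.

\begin{cor}[KL oracle inequalities]\label{cor:kl}
Let $\delta\in(0,1/e]$ and $n\ge12$. For each of the following statements there is an estimator $\hat\theta\in\Delta_M$ for which the statement holds under every $\mu$.
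\begin{enumerate}[(i)]
\item \textbf{Convex aggregation, in expectation:}
\[
\EE\big[\kl{\mu}{p_{\hat\theta}}\big]\le\min_{\theta\in\Delta_M}\kl{\mu}{p_\theta}+\log\Big(1+\frac{M-1}{n+1}\Big).
\]
\item \textbf{Convex aggregation:} with probability at least $1-\delta$,
\[
\kl{\mu}{p_{\hat\theta}}\le\min_{\theta\in\Delta_M}\kl{\mu}{p_\theta}+C\,\frac{M+\log M\log(1/\delta)}{n}.
\]
\item \textbf{Model aggregation:} with probability at least $1-\delta$,
\[
\kl{\mu}{p_{\hat\theta}}\le\min_{1\le j\le M}\kl{\mu}{p_j}+C\,\frac{\log M\log(1/\delta)}{n}.
\]
\item \textbf{Sparse aggregation:} with probability at least $1-\delta$,
\[
\kl{\mu}{p_{\hat\theta}}\le\min_{\theta\in\Delta_M}\Big\{\kl{\mu}{p_\theta}+C\,\frac{|\theta|_0\log(eM/|\theta|_0)+\log M\log(1/\delta)}{n}\Big\}.
\]
\end{enumerate}
\end{cor}

The proof is in Section \ref{sec:pf-cor}. The remainders in (ii) and (iii) are optimal. Indeed, let $\delta\in(e^{-n},e^{-1})$, and in case (ii) let $n\ge M$. Then there are dictionaries for which no density estimator has a smaller remainder, up to a universal constant, even when the model is well specified; see \cite[Section 1.1]{CLMQZ} and \cite{Mourtada,HOE}. The estimator in (iv) enumerates all supports, and we do not claim that it is computationally efficient.

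The same results cover other uses of the logarithmic loss. The choice $u(\theta,x)=\langle\theta,x\rangle$, for nonzero $x\in[0,\infty)^M$, gives log-optimal portfolio selection with no lower bound on the price relatives. The choice $u(\theta,x)=\mathrm{tr}(\theta x)$, for $D\times D$ density matrices $\theta$ and nonzero positive semidefinite $x$, gives the prediction of quantum measurement outcomes with $d=D^2-1$.

\section{Proofs}
We use the following notation throughout this section:
\[
L_s(\theta):=\sum_{i=1}^s\log v_\theta(X_i),\qquad Z_s(\gamma):=\int_\Theta e^{\gamma L_s(\theta)}d\theta,\qquad h(\theta):=1-\mu\big(\sqrt{v_\theta}\big).
\]
Almost surely, $L_s$ is concave, bounded above and finite in the interior of $\Theta$, and $L_s(\theta^\star)=0$. The density of $\rho_{s,\beta}$ is $e^{\beta L_s}/Z_s(\beta)$.

We need three lemmas, which are proved in Section \ref{sec:lemmas}. The first says that $v_\theta\,d\mu$ is a sub-probability measure. Thus $\cE(\theta)$ is a KL divergence, and $h(\theta)$ plays the role of a squared Hellinger distance, whatever $\mu$ may be.

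\begin{lemma}[Likelihood ratios at the optimum]\label{lem:basic}
The function $h$ is convex, with values in $[0,1]$ and $h(\theta^\star)=0$. For all $\theta\in\Theta$,
\[
\mu(v_\theta)\le1,\qquad h(\theta)\le\frac{\cE(\theta)}2,\qquad\mu\Big(\frac2{1+v_\theta}\Big)\le1+2h(\theta).
\]
\end{lemma}

The second lemma provides the envelope. Its first part is well known; see, e.g., \cite{KV}.

\begin{lemma}[Log-concave smoothing]\label{lem:smooth}
Let $V:\Theta\to(-\infty,\infty]$ be convex, bounded below and finite in the interior. Let $\rho$ have density proportional to $e^{-V}$ on $\Theta$, and let $\bar\theta$ be its mean. Let $\theta^\circ\in\Theta$ satisfy $V(\theta^\circ)<\infty$.
\begin{enumerate}[(i)]
\item We have $\int V\,d\rho\le V(\theta^\circ)+d$.
\item If $V(\theta^\circ)\le\inf V+\lambda$, then every concave $f:\Theta\to[0,\infty)$ satisfies
\[
f(\bar\theta)\ge\frac{f(\theta^\circ)}{e(d+1+\lambda)}.
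\]
\end{enumerate}
\end{lemma}

The third lemma is where the variational expression enters.

\begin{lemma}[Localized likelihood bounds]\label{lem:local}
Let $n=2m$, $\beta\in(0,1]$, $t>0$ and $\Lambda:=10d/\beta+5t$. With probability at least $1-2e^{-t}$, both of the following hold:
\begin{align}
\max_{m\le s\le n}\ \sup_{\theta\in\Theta}L_s(\theta)&\le\Lambda,\label{eq:wilks}\\
\frac1\beta\log\frac{Z_m(\beta)}{Z_n(\beta)}&\le\Lambda.\label{eq:regret}
\end{align}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:exp}}\label{sec:pf-exp}
Let $N=n+1$, $u_i(\theta)=u(\theta,X_i)$ and
\[
Z=\int_\Theta\prod_{i\le N}u_i(\theta)\,d\theta,\qquad Z_{-i}=\int_\Theta\prod_{l\le N,\,l\ne i}u_l(\theta)\,d\theta.
\]
These integrals are finite and positive. For $\epsilon\in(0,1)$, restrict the integral defining $Z$ to $(1-\epsilon)\Theta+\epsilon\theta^\star$. A change of variables and the concavity of $u_i$ give
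\begin{align*}
Z&\ge(1-\epsilon)^d\int_\Theta\prod_{i\le N}\big((1-\epsilon)u_i(\theta)+\epsilon u_i(\theta^\star)\big)\,d\theta\\
&\ge(1-\epsilon)^{N+d}Z+\epsilon(1-\epsilon)^{N+d-1}\sum_{i\le N}u_i(\theta^\star)Z_{-i},
\end{align*}
where the second step drops the nonnegative terms of higher order. Subtracting $(1-\epsilon)^{N+d}Z$, dividing by $\epsilon$ and letting $\epsilon\downarrow0$, we obtain
\begin{equation}\label{eq:loo}
\sum_{i\le N}u_i(\theta^\star)\frac{Z_{-i}}Z\le N+d.
\end{equation}
The $N$ summands have the same distribution, so each has expectation at most $1+d/N$. By Jensen's inequality,
\[
u_N(\theta_{n,1})\ge\int u_N\,d\rho_{n,1}=\frac Z{Z_{-N}}.
\]
Hence $\EE[1/v_{\theta_{n,1}}(X_N)]\le1+d/N$. Since $X_N$ is independent of $\theta_{n,1}$, this is the second inequality in \eqref{eq:exp}. The remaining claims follow from Jensen's inequality.\qed

\subsection{Proof of Theorem \ref{thm:dev}}\label{sec:pf-dev}
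Write $\theta_s=\theta_{s,\beta}$, and let $\Lambda$ be as in Lemma \ref{lem:local}. For $m\le s<n$, set
\[
y_s:=-\log v_{\theta_s}(X_{s+1}),\qquad G_s:=\Big\{\sup_\theta L_s(\theta)\le\Lambda\Big\}\in\cF_s.
\]

We first bound the sum of the $y_s$. For $\beta\le1$ the map $\theta\mapsto v_\theta(x)^\beta$ is concave, so
\[
e^{-\beta y_s}\ge\int v_\theta(X_{s+1})^\beta\,d\rho_{s,\beta}(\theta)=\frac{Z_{s+1}(\beta)}{Z_s(\beta)}.
\]
Taking logarithms and summing,
\begin{equation}\label{eq:telescope}
\sum_{s=m}^{n-1}y_s\le\frac1\beta\log\frac{Z_m(\beta)}{Z_n(\beta)}.
\end{equation}

Next, on $G_s$, apply Lemma \ref{lem:smooth}(ii) with $V=-\beta L_s$, $\theta^\circ=\theta^\star$, $\lambda=\beta\Lambda=10d+5\beta t$ and $f=u(\cdot,x)$. Together with the range condition, this gives
\begin{equation}\label{eq:envelope}
-\log v_{\theta_s}\le b\qquad\mu\text{-a.e.}
\end{equation}

Let $\eta=1/(b+2)$. Lemma \ref{lem:elem}(i) in the Appendix states that
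\[
e^{-\eta y}\le1-\eta y+\frac\eta2\big(e^{-y}-1+y\big)\qquad\text{for all }y\le b.
\]
We have $\EE[y_s|\cF_s]=\cE(\theta_s)$, and $\EE[e^{-y_s}|\cF_s]\le1$ by Lemma \ref{lem:basic}. Therefore, on $G_s$,
\[
\EE\big[e^{-\eta y_s}\big|\cF_s\big]\le1-\frac\eta2\cE(\theta_s)\le e^{-\eta\cE(\theta_s)/2}.
\]
It follows that the random variable $\exp\big(\eta\sum_{s=m}^{n-1}\ind_{G_s}(\cE(\theta_s)/2-y_s)\big)$ has expectation at most one. By Markov's inequality, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:mart}
\sum_{s=m}^{n-1}\ind_{G_s}\cE(\theta_s)\le2\sum_{s=m}^{n-1}\ind_{G_s}y_s+2(b+2)t.
\end{equation}

With probability at least $1-3e^{-t}$, the inequalities \eqref{eq:wilks}, \eqref{eq:regret} and \eqref{eq:mart} all hold, and then every $G_s$ occurs. By convexity of $\cE$ and \eqref{eq:telescope},
\[
m\,\cE(\hat\theta_{n,\beta})\le\sum_{s=m}^{n-1}\cE(\theta_s)\le2\Lambda+2(b+2)t=\frac{20d}\beta+(2b+14)t.
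\]
This proves \eqref{eq:dev}. For $\beta=1\wedge(d/t)$ we have $d/\beta=d\vee t$ and $\beta t\le d$. Thus $b\le B\wedge(1+\log(17d))$, and \eqref{eq:devopt} follows.\qed

\subsection{Proof of Theorem \ref{thm:minimax}}\label{sec:pf-minimax}
The upper bound is \eqref{eq:devopt} with $t=\log(3/\delta)$. For the lower bound, we construct one problem for each term. This suffices because a sum of two terms is at most twice their maximum.

For the first problem, let $\Theta=\Delta_{d+1}$, $\cX=\{0,\dots,d+1\}$ and $a=e^{-B}$. Set $u(\theta,0)=1$ and $u(\theta,j)=a+(1-a)\theta_j$ for $j\ge1$. The range is at most $B$. Let $\mu_j$ put mass $\epsilon$ at $j$ and mass $1-\epsilon$ at $0$, where
\[
\epsilon:=1-\delta^{1/(2n)}\ge\frac{\log(1/\delta)}{4n}.
\]
Under each $\mu_j$, all observations equal $0$ with probability $\sqrt\delta>\delta$. Given an estimator, choose $j$ such that its output on this sample has $j$-th coordinate at most $1/(d+1)$. Put $c=a\vee\frac1{d+1}\le\frac12$. On this sample,
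\[
u(\hat\theta,j)\le1-(1-c)^2\le c^{1/3},
\]
since $c^{2/3}(2-c)$ is increasing on $(0,1/2]$ and smaller than $1$ at $c=1/2$. The $j$-th vertex has loss zero under $\mu_j$. Hence $\cE(\hat\theta)\ge\frac\epsilon3\big(B\wedge\log(d+1)\big)$ with probability greater than $\delta$.

For the second problem, let $\Theta=[-1,1]^d$ and $\cX=\{0\}\cup(\{1,\dots,d\}\times\{\pm1\})$. Set $u(\theta,0)=1$ and $u(\theta,(j,\pm1))=3\pm\theta_j$. The range is $\log2\le B$. For $\sigma\in\{\pm1\}^d$, let $\mu_\sigma$ put mass $1/(4n)$ at each $(j,\sigma_j)$ and the remaining mass at $0$. Under $\mu_\sigma$,
\[
\cE(\hat\theta)=\frac1{4n}\sum_{j=1}^d\log\frac4{3+\sigma_j\hat\theta_j}\ge\frac{d\log(4/3)}{4n}\,F,\qquad F:=\frac{\#\{j:\sigma_j\hat\theta_j\le0\}}d.
\]
Draw $\sigma$ uniformly. Each index $j$ is absent from the sample with probability at least $3/4$. Given a sample from which $j$ is absent, $\sigma_j$ is still uniform. Hence $\EE[F]\ge3/8$. Since $F\le1$, we get $\PP(F\ge1/8)\ge2/7>\delta$, and this inequality must hold for some fixed $\sigma$.\qed

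\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:pf-finite}
Let $j$ attain the minimum in \eqref{eq:finite}. This index is not random, and we may assume that $\cE(\theta^{(j)})<\infty$. Set
\[
r:=\frac{40d/\beta+\big(4\log(17d)+32\big)t}{k}.
\]
Since $t\ge1$, $d/\beta=d\vee t$ and $\beta t\le d$, we have
\begin{equation}\label{eq:rbounds}
kr\lesssim dt\qquad\text{and}\qquad\beta kr\lesssim d^2.
\end{equation}

\emph{Step 1: the first stage.} We claim that, with probability at least $1-4e^{-t}$, we have $\cE(\theta^{(0)})\le r$ and
\begin{equation}\label{eq:dichotomy}
\cE(\theta^{(i)})\le\cE(\theta^{(j)}),\qquad u(\theta^{(i)},\cdot)\le Cd^2\,u(\theta^{(0)},\cdot).
\end{equation}
Here $i:=0$ if $\cE(\theta^{(j)})>r$, and $i:=j$ otherwise.

By the proof of Theorem \ref{thm:dev}, with probability at least $1-3e^{-t}$ we have $\cE(\theta^{(0)})\le r$ and \eqref{eq:wilks} for $k/2\le s\le k$. This proves the claim when $i=0$.

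Suppose that $i=j$, and put $\theta^\circ=(\theta^{(j)}+\theta^\star)/2$. By concavity, $v_{\theta^\circ}\ge(1+v_{\theta^{(j)}})/2$. Lemma \ref{lem:basic} then gives
\[
\mu(1/v_{\theta^\circ})\le1+2h(\theta^{(j)})\le1+\cE(\theta^{(j)})\le e^r.
\]
Thus $\exp(-L_s(\theta^\circ)-sr)$ is a supermartingale. By Ville's inequality, with probability at least $1-e^{-t}$, we have $-L_s(\theta^\circ)\le kr+t$ for all $s\le k$. On the intersection of the two events, \eqref{eq:rbounds} yields
\[
\beta\Big(\sup_\theta L_s(\theta)-L_s(\theta^\circ)\Big)\le\beta(\Lambda+kr+t)\lesssim d^2,\qquad k/2\le s\le k.
\]
Lemma \ref{lem:smooth}(ii) now shows that, for these $s$,
\[
u(\theta^{(j)},\cdot)\le2u(\theta^\circ,\cdot)\le Cd^2\,u(\theta_{s,\beta},\cdot).
\]
Averaging over $k/2\le s<k$ and using concavity proves \eqref{eq:dichotomy}.

\emph{Step 2: the second stage.} Condition on $X_1,\dots,X_k$, and suppose that the claim of Step 1 holds. Every $g_l$ is at least $\kappa u(\theta^{(0)},\cdot)$, and hence so is $\bar g_s$. By \eqref{eq:dichotomy}, the ratios $z_s:=g_i/\bar g_s$ satisfy $0<z_s\le e^{b'}$ for a number $b'$ with $1\le b'\lesssim\log(d+1)$. They are also bounded below by a positive constant, because $\theta^{(0)}$ is an interior point. Put
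\[
y_s:=\log\frac{1+z_s(X_{s+1})}2.
\]
By \eqref{eq:update}, and since $w_k(0)\ge1/2$,
\begin{equation}\label{eq:softregret}
\sum_{s=k}^{n-1}y_s=\log\frac{w_n(i)}{w_k(i)}\le\log\frac2{q_j}.
\end{equation}
Let $\gamma=1/(8+4b')$. Lemma \ref{lem:elem}(ii) gives
\[
\EE\big[e^{-\gamma y_s}\big|\cF_s\big]\le1-\frac\gamma2\mu(\log z_s)\le e^{-\gamma\mu(\log z_s)/2}.
\]
As in \eqref{eq:mart}, it follows that, with conditional probability at least $1-e^{-t}$,
\begin{equation}\label{eq:mart2}
\sum_{s=k}^{n-1}\mu(\log z_s)\le2\sum_{s=k}^{n-1}y_s+\frac{2t}\gamma\le2\log\frac2{q_j}+Ct\log(d+1).
\end{equation}

Let $\omega_s=\sum_lw_s(l)\vartheta_l$. Concavity of $u$ gives $u(\omega_s,\cdot)\ge\bar g_s$. Concavity of the logarithm gives
\[
\log g_i\ge(1-\kappa)\log u(\theta^{(i)},\cdot)+\kappa\log u(\theta^{(0)},\cdot).
\]
Therefore,
\[
\cE(\omega_s)\le\mu(\log z_s)+(1-\kappa)\cE(\theta^{(i)})+\kappa\cE(\theta^{(0)})\le\mu(\log z_s)+\cE(\theta^{(j)})+\kappa r.
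\]
By \eqref{eq:rbounds}, $\kappa r\lesssim t/n$. Averaging over $s$ and using \eqref{eq:mart2} and the convexity of $\cE$ proves \eqref{eq:finite}.\qed

\subsection{Proof of Corollary \ref{cor:kl}}\label{sec:pf-cor}
If $\kl{\mu}{p_\theta}=\infty$ for all $\theta$, there is nothing to prove. Otherwise, $\mu$ is carried by the set where some $p_j$ is positive. On this set, $u(\theta,x)=p_\theta(x)$ defines an exp-concave problem of dimension $d=M-1$, and
\[
\cE(\theta)=\kl{\mu}{p_\theta}-\min_{\theta'}\kl{\mu}{p_{\theta'}}.
\]
Estimators may be defined arbitrarily on samples at which the likelihood vanishes identically. Let $t=\log(8/\delta)$. Part (i) is Theorem \ref{thm:exp}, and part (ii) is \eqref{eq:devopt}. Part (iii) is Theorem \ref{thm:finite} applied to the vertices with $q_j=1/M$.

For (iv), split the sample into two parts of comparable size. For each nonempty $S\subseteq\{1,\dots,M\}$, use the first part to compute the estimator $\hat\theta_S$ of \eqref{eq:devopt} on the face of $\Delta_M$ indexed by $S$. If $|S|=1$, let $\hat\theta_S$ be the vertex. Use the second part to apply Theorem \ref{thm:finite} to the family $(\hat\theta_S)$, with the sparsity weights of \cite{RT} in the form
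\[
q_S=2^{-|S|}\binom M{|S|}^{-1},\qquad\log\frac1{q_S}\le|S|\log\frac{2eM}{|S|}.
\]
Let $\theta$ attain the minimum in (iv), and let $S$ be its support. Since $\kl{\mu}{p_\theta}<\infty$, Theorem \ref{thm:dev} applies on this face. With probability at least $1-3e^{-t}$, it gives
\[
\kl{\mu}{p_{\hat\theta_S}}\le\kl{\mu}{p_\theta}+C\,\frac{|S|+t\log M}n.
\]
Only this one face needs to be controlled. Combining the last bound with \eqref{eq:finite}, applied conditionally on the first part, proves (iv) with probability at least $1-8e^{-t}=1-\delta$.\qed

\section{Proofs of Lemmas}\label{sec:lemmas}
\subsection{Proof of Lemma \ref{lem:basic}}
For $\epsilon\in(0,1/2]$, concavity gives $v_{(1-\epsilon)\theta^\star+\epsilon\theta}\ge1+\epsilon(v_\theta-1)$. By optimality of $\theta^\star$,
\[
\mu\Big(\frac{\log(1+\epsilon(v_\theta-1))}\epsilon\Big)\le0.
\]
The integrand is at least $-2\log2$ and increases to $v_\theta-1$ as $\epsilon\downarrow0$. Monotone convergence gives $\mu(v_\theta)\le1$. In particular, $0\le h\le1$. The function $h$ is convex because $\sqrt{v_\theta}$ is concave in $\theta$, and $h\le\cE/2$ because $1-w\le-\log w$.

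For the last claim, put $w=\sqrt{v_\theta}$. Then
\[
\frac2{1+w^2}=1+(1-w)+\frac{w(1-w)^2}{1+w^2}\le1+(1-w)+\frac{(1-w)^2}2.
\]
Moreover, $\mu((1-w)^2)=1-2\mu(w)+\mu(v_\theta)\le2h(\theta)$. Integrating completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}
For $\epsilon\in(0,1)$, let $\Theta_\epsilon=(1-\epsilon)\Theta+\epsilon\theta^\circ$. A change of variables and the convexity of $V$ give
\begin{equation}\label{eq:shrink}
1\ge\rho(\Theta_\epsilon)\ge(1-\epsilon)^d\int e^{\epsilon(V(\theta)-V(\theta^\circ))}\,d\rho(\theta).
\end{equation}
By Jensen's inequality, $\int V\,d\rho-V(\theta^\circ)\le-d\log(1-\epsilon)/\epsilon$. Letting $\epsilon\downarrow0$ proves (i).

For (ii), take $\epsilon=1/(d+1+\lambda)$. Then \eqref{eq:shrink} gives
\[
\rho(\Theta_\epsilon)\ge\Big(1+\frac1{d+\lambda}\Big)^{-d}e^{-\epsilon\lambda}\ge\exp\Big(-\frac d{d+\lambda}-\frac\lambda{d+\lambda}\Big)=\frac1e.
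\]
Since $f$ is concave and nonnegative, $f\ge\epsilon f(\theta^\circ)$ on $\Theta_\epsilon$. Hence $f(\bar\theta)\ge\int f\,d\rho\ge\epsilon f(\theta^\circ)/e$.\qed

\subsection{Proof of Lemma \ref{lem:local}}
We first define the smoothing kernel. Let
\[
A:=\int_\Theta e^{-\beta mh(\theta)}d\theta,\qquad\pi(d\theta):=A^{-1}e^{-\beta mh(\theta)}d\theta.
\]
The measure $\pi$ depends on $\mu$ but not on the sample, and it is used only in the analysis. Lemma \ref{lem:smooth}(i) with $\theta^\circ=\theta^\star$, together with $h\ge0$, gives
\begin{equation}\label{eq:prior}
\int h\,d\pi\le\frac d{\beta m},\qquad\Ent(\pi)=\log A+\beta m\int h\,d\pi\ge\log A.
\end{equation}

\emph{Two supermartingales.} Since $\mu(\sqrt{v_\theta})=1-h(\theta)\le e^{-h(\theta)}$, the process
\[
W_s:=\int\exp\Big(\frac{L_s(\theta)}2+s\,h(\theta)\Big)\,d\pi(\theta)
\]
is a supermartingale with $W_0=1$. Next, let $\varphi(x):=\int\log\big(2/(1+v_\theta(x))\big)\,d\pi(\theta)$. By Jensen's inequality, Lemma \ref{lem:basic} and \eqref{eq:prior},
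\[
\mu(e^\varphi)\le1+2\int h\,d\pi\le e^{2d/(\beta m)}.
\]
Thus $\exp\big(\sum_{i\le s}\varphi(X_i)-2ds/(\beta m)\big)$ is also a supermartingale. By Ville's inequality, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:ville}
W_s\le e^t\quad\text{and}\quad\sum_{i\le s}\varphi(X_i)\le\Gamma:=\frac{4d}\beta+t\qquad\text{for all }s\le n.
\end{equation}
The rest of the argument is deterministic and takes place on this event.

\emph{Upper bound on the partition function.} For $m\le s\le n$, Jensen's inequality for the concave map $x\mapsto x^\beta$ gives
\begin{equation}\label{eq:Zupper}
Z_s(\beta/2)=A\int e^{\beta(L_s/2+mh)}\,d\pi\le A\,W_s^\beta\le Ae^{\beta t}.
\end{equation}

\emph{Lower bounds by smoothing.} Let $\xi\sim\pi$, and let $Q$ be the law of $(\theta^\star+\xi)/2$. By concavity, $v_{(\theta^\star+\xi)/2}\ge(1+v_\xi)/2$. Thus \eqref{eq:prior} and \eqref{eq:ville} give
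\begin{equation}\label{eq:Q}
\int L_s\,dQ\ge-\sum_{i\le s}\varphi(X_i)\ge-\Gamma,\qquad\Ent(Q)\ge\log A-d\log2.
\end{equation}
For $\theta\in\Theta$, let $Q_\theta$ be the law of $\theta/2+(\theta^\star+\xi)/4$. By concavity of $L_s$ and \eqref{eq:Q},
\[
\int L_s\,dQ_\theta\ge\frac{L_s(\theta)-\Gamma}2,\qquad\Ent(Q_\theta)\ge\log A-d\log4.
\]
Apply the variational expression \eqref{eq:var} to $F=\beta L_s/2$, evaluate it at $Q_\theta$, and compare with \eqref{eq:Zupper}. This gives
\[
\frac\beta4\big(L_s(\theta)-\Gamma\big)+\log A-d\log4\le\log A+\beta t.
\]
The term $\log A$ cancels, which is why no logarithm of $n$ appears. For all $\theta\in\Theta$ and $m\le s\le n$, we obtain
\[
L_s(\theta)\le\Gamma+\frac{4d\log4}\beta+4t\le\Lambda,
\]
and this is \eqref{eq:wilks}.

Finally, \eqref{eq:wilks} and \eqref{eq:Zupper} give $Z_m(\beta)\le e^{\beta\Lambda/2}Z_m(\beta/2)\le Ae^{\beta\Lambda/2+\beta t}$. Applying \eqref{eq:var} to $F=\beta L_n$ and evaluating it at $Q$ gives $Z_n(\beta)\ge2^{-d}Ae^{-\beta\Gamma}$. Hence
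\[
\frac1\beta\log\frac{Z_m(\beta)}{Z_n(\beta)}\le\frac\Lambda2+t+\Gamma+\frac{d\log2}\beta=\frac{(9+\log2)d}\beta+\frac{9t}2\le\Lambda,
\]
which is \eqref{eq:regret}.\qed

\section{Concluding Remarks}
We determined the minimax high-probability rate of exp-concave stochastic optimization in terms of the dimension and the range of the loss. As a consequence, the optimal rates of convex and model aggregation in KL divergence are the same with and without misspecification. Some questions remain. Our deviation inequality concerns an average of posterior means, and we have not shown that the last posterior mean $\theta_{n,\beta}$ satisfies it, although this is known for discrete distributions \cite{Mourtada}. The constants in \eqref{eq:dev} have not been optimized. It would also be useful to replace $d$ by an effective dimension, so as to treat infinite-dimensional convex models under misspecification.

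\appendix
\section{Elementary Inequalities}
\begin{lemma}[Exponential moment bounds]\label{lem:elem}
\leavevmode
\begin{enumerate}[(i)]
\item Let $b\ge0$ and $\eta=1/(b+2)$. For $y\le b$, we have $e^{-\eta y}-1+\eta y\le\frac\eta2(e^{-y}-1+y)$.
\item Let $b\ge1$ and $\gamma=1/(8+4b)$. For $0<z\le e^b$ and $y=\log\frac{1+z}2$, we have $e^{-\gamma y}\le1-\frac\gamma2\log z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $y\le0$, comparing power series bounds the left side by $\eta^2(e^{-y}-1+y)$, and $\eta\le1/2$. For $0\le y\le b$, the left side is at most $\eta^2y^2/2$. The inequality $e^{-y}\ge(2-y)/(2+y)$ gives $e^{-y}-1+y\ge y^2/(2+y)\ge\eta y^2$, and the claim follows.

(ii) Let $a=|\log z|$, and note that $|y|\le a\wedge b$. Since $\tanh x\ge x/(1+x)$ for $x\ge0$, we have $\log\cosh x\ge x^2/(2+2x)$. Therefore,
\[
y-\frac12\log z=\log\cosh\frac a2\ge\frac{a^2}{8+4a}\ge\frac{y^2}{8+4|y|}\ge\gamma y^2.
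\]
As $|\gamma y|\le1$, we conclude that $e^{-\gamma y}\le1-\gamma y+\gamma^2y^2\le1-\frac\gamma2\log z$.
\end{proof}

\end{document}
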